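\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}[1]{\|#1\|_{\rm HS}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf A sharp criterion for the scaling limit of the components in critical inhomogeneous random graphs of arbitrary rank.}
\end{center}
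\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Q=(q_{ij})$ be a symmetric nonnegative $n\times n$ matrix with zero diagonal, largest eigenvalue $1$, unit Perron vector $v$ and a spectral gap. Join vertices $i$ and $j$ independently with probability $1-\exp\{-(1+a\|v\|_3^2)q_{ij}\}$. We prove that the component masses have, for every $a$, the same Aldous--Limic scaling limit as in the rank 1 graph with weights $v$ if and only if $\sum_{i,j}v_i^2q_{ij}^2=o(\|v\|_3^2)$. Both the Brownian and the heavy-tailed limits are covered. The matrix may be sparse and need not converge to a kernel. As a consequence, Turova's diffusion limit for rank 1 graphs with i.i.d.\ types extends to every irreducible critical kernel in $L^2$ whose leading eigenfunction has a finite third moment. We also find the limit when the eigenfunction has a regularly varying tail of index between $2$ and $3$.
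\end{abstract}

\section{Introduction.}
\subsection{The Model.}

For each $n$ let $Q=(q_{ij})$ be a symmetric $n\times n$ matrix with nonnegative entries and zero diagonal. The dependence on $n$ is mostly suppressed. We assume that its two largest eigenvalues, counted with multiplicity, satisfy
\begin{equation}\label{gap}
\lambda_1(Q)=1,\qquad \lambda_2(Q)\le 1-2g
\end{equation}
for a constant $g>0$, which we may take to be at most $1/8$. Nothing is assumed about the negative eigenvalues. Let $v$ be the nonnegative vector with $Qv=v$ and $\|v\|_2=1$, and number the vertices so that $v_1\ge v_2\ge\cdots$. Put
\[
\eps=\|v\|_3^2,\qquad c=v/\|v\|_3,\qquad x=\eps c .
\]
We assume that, as $n\to\infty$,
\begin{equation}\label{prof}
\eps\to0,\qquad c_j\to\theta_j\ \ (j\ge1),\qquad
\beta:=1-\sum_j\theta_j^3>0\ \mbox{ or }\ \sum_j\theta_j^2=\infty .
\end{equation}
These are the conditions of Aldous and Limic \cite{AL} for the rank 1 graph with weights $v$. The second one can always be achieved along a subsequence.

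Given $a_n\to a\in\mathbb R$, set
\[
\lambda=1+a_n\eps,\qquad A=\lambda Q,
\]
and let $\cG_n$ be the graph on $\{1,\dots,n\}$ whose edges $ij$ are present independently with probabilities $1-e^{-A_{ij}}$. For a vector $w$ and a set $U$ of vertices write $w(U)=\sum_{i\in U}w_i$. We call $x(\cC)$ the mass of a component $\cC$. Let ${\bf X}_n$ be the sequence of the masses and $(C_1(n),C_2(n),\dots)$ the sequence of the sizes of the components, each in decreasing order. We regard them as elements of the space $l^2_\downarrow$ of nonnegative, nonincreasing, square summable sequences, with the $l^2$ metric.

Let $W$ be a standard Brownian motion and let $\xi_1,\xi_2,\dots$ be standard exponential variables, all independent. Define
\[
W^{\beta,a,\theta}(s)=\sqrt\beta\,W(s)+as-\frac{\beta s^2}{2}
+\sum_j\theta_j\big(\one\{\xi_j\le\theta_js\}-\theta_js\big).
\]
Denote by $\gamma(\beta,a,\theta)\in l^2_\downarrow$ the ordered lengths of the excursions of this process above its running infimum; see \cite{AL}. Finally, put
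\[
\ell_i=\sum_jq_{ij}^2,\qquad
\eta_n=\sum_ic_i^2\ell_i=\frac{\sum_{i,j}v_i^2q_{ij}^2}{\|v\|_3^2},\qquad
m_n=\frac{\|v\|_1}{\|v\|_3}.
\]

\begin{theo}\label{T1}
Assume (\ref{gap}) and (\ref{prof}). The convergence
\begin{equation}\label{main}
{\bf X}_n\tod\gamma(\beta,a,\theta)\quad\mbox{in }l^2_\downarrow
\end{equation}
holds for all $a\in\mathbb R$ and all $a_n\to a$ if and only if $\eta_n\to0$. If $\eta_n\to0$ and $m_n/\sqrt n\to\infty$, then also
\begin{equation}\label{sizes}
m_n^{-1}(C_1(n),C_2(n),\dots)\tod\gamma(\beta,a,\theta)\quad\mbox{in }l^2_\downarrow .
\end{equation}
\end{theo}

\begin{rem}
The condition $m_n/\sqrt n\to\infty$ is necessary for (\ref{sizes}). Indeed, $m_n\ge1/\eps\to\infty$, and (\ref{sizes}) implies $\sum_{k>k_0}C_k(n)^2\ge n-O_P(m_n)$ for every fixed $k_0$.
\end{rem}

Our main application is to the model of Bollob\'as, Janson and Riordan \cite{BJR}. Let $X_1,X_2,\dots$ be i.i.d.\ types with law $\mu$, and let $\kappa\ge0$ be a symmetric function in $L^2(\mu\times\mu)$. Suppose that the largest eigenvalue of the integral operator $\cK$ with kernel $\kappa$ equals $1$ and is simple. (It is simple whenever $\kappa$ is irreducible.) Let $\psi\ge0$ be the eigenfunction, normalized so that $\Psi=\psi(X_1)$ has $\E\Psi^2=1$. Given the types, join $i$ and $j$ independently with probability
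\begin{equation}\label{pk}
\min\Big\{1,\ \frac{\kappa(X_i,X_j)}{n}\Big(1+\frac{a\,b_n^2}{n}\Big)\Big\},
\end{equation}
where $b_n$ is specified below.

\begin{theo}\label{T2}
The ordered component sizes of the graph (\ref{pk}) have the following limits in $l^2_\downarrow$.

{\rm (a)} If $\E\Psi^3<\infty$ and $b_n=n^{1/3}$, then
\[
n^{-2/3}(C_1(n),C_2(n),\dots)\tod(\E\Psi)\,\gamma(\E\Psi^3,a,0).
\]

{\rm (b)} If $\PP\{\Psi>t\}$ is regularly varying with index $-\alpha$, $2<\alpha<3$, and $n\PP\{\Psi>b_n\}\to1$, then
\[
\frac{b_n}{n}(C_1(n),C_2(n),\dots)\tod(\E\Psi)\,\gamma(0,a+\Xi,\vartheta).
\]
Here $\vartheta_1>\vartheta_2>\cdots$ are the points of a Poisson process on $(0,\infty)$ with intensity $\alpha t^{-\alpha-1}dt$, independent of the $\xi_j$, and
$\Xi=\lim_{\delta\downarrow0}\big(\sum_{\vartheta_j>\delta}\vartheta_j^2-\frac{\alpha}{\alpha-2}\delta^{2-\alpha}\big)$.
\end{theo}

The limit in (a) is the sequence of excursion lengths of $\sqrt{\E\Psi\,\E\Psi^3}\,W(s)+as-\frac{\E\Psi^3}{2\E\Psi}s^2$. So Theorem 1.1 of Turova \cite{T} is the case $\kappa(s,t)=st$ with integer types. Part (a) also covers kernels outside $L^3$, such as the critical multiple of ${\rm dist}(s,t)^{-r}$ on the circle, $1/3\le r<1/2$. An example of infinite rank for (b) is the critical multiple of $\min\{s,t\}^{-1/\alpha}$ on $(0,1]$. In both examples $\mu$ is uniform.

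Theorem \ref{T1} applies as well when there is no limiting kernel.

\begin{cor}\label{C1}
Take any sequence of $d$-regular graphs on $n$ vertices whose second largest adjacency eigenvalue is at most $(1-2g)d$. Keep each edge independently with probability $(1+an^{-1/3})/d$. Then $n^{-2/3}(C_1(n),C_2(n),\dots)\tod\gamma(1,a,0)$ in $l^2_\downarrow$ for every $a$ if and only if $d/n^{1/3}\to\infty$.
\end{cor}

Let us compare these statements with earlier work. In rank 1 the possible limits of the masses were found by Aldous \cite{A} and by Aldous and Limic \cite{AL}, and we use their result as an input. Component sizes in rank 1 were treated in \cite{T,BHL1} under a third moment condition and in \cite{BHL2} for power laws. See \cite{BDW} for the metric structure.

Beyond rank 1, the Brownian limit was proved for finitely many types by Bhamidi, Broutin, Sen and Wang \cite{BBSW}. The closest result to ours is that of Baslingker, Bhamidi, Broutin, Sen and Wang \cite{BBBSW}. They obtain the Brownian limit for weighted graphs which converge to a kernel in $L^3$ and satisfy further regularity conditions. Hu and Sun \cite{HS} recently proved local limits of the size and surplus process for finitely many types, for certain bounded kernels on countably many types, and for i.i.d.\ types with a class of continuous kernels on a compact space. Limits with jumps were obtained in rank 2 by Clancy \cite{C}.

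For the component sizes, Theorem \ref{T2} lowers the integrability of the kernel to $L^2$ and needs no regularity; note that $\kappa\in L^3$ implies $\E\Psi^3<\infty$. To our knowledge, neither a heavy-tailed limit for general kernels nor a necessary and sufficient condition as in Theorem \ref{T1} was known. Christoph, Morawski and Wigderson \cite{CMW} locate the percolation threshold of a general finite graph, to first order, at the inverse of its spectral radius. Under a spectral gap, Theorem \ref{T1} says exactly when this location is correct on the scale of the critical window.

We do not treat the metric convergence proved in \cite{BBSW,BBBSW}. Also, when $\eta_n\not\to0$, Theorem \ref{T1} does not exclude convergence in a window with a different centre. Blanc-Renaudie, Broutin and Nachmias \cite{BBN} prove such a result, with an implicitly defined centre, for the hypercube and a class of other transitive graphs. Some gap assumption is needed in Theorem \ref{T1}, since other limits appear when the gap is of order $\eps$ \cite{KL}.

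\subsection{An exploration by thresholds.}

Products, minima, maxima and inequalities of vectors are understood coordinatewise, and $e_1,\dots,e_n$ is the standard basis. Let $\Pi$ be the orthogonal projection onto $v^\perp$. We shall often use that
\[
\sum_jc_j^3=1,\quad 0\le c_j\le1,\quad \|c\|_2^2=1/\eps,\quad \ip cx=1,\quad \Pi z=z-\ip xz\,c .
\]
Give vertex $j$ the standard exponential threshold $\xi_j$. For $z\in[0,\infty)^n$ define
\[
F_j(z)=\one\{\xi_j\le z_j\},\qquad M_j(z)=F_j(z)-z_j\wedge\xi_j,\qquad N_j(z)=(z_j-\xi_j)^+,
\]
so that $F(z)=z+M(z)-N(z)$. Fix $y>0$ and let $u(t)$ be the continuous solution of
\begin{equation}\label{flow}
u'(t)=yx+AF(u(t))-u(t),\qquad u(0)=0,
\end{equation}
where $u'$ is the right derivative. If $\tau_j$ is the time at which $u_j$ reaches $\xi_j$, then
\[
u'(t)=e^{-t}yx+\sum_{j:\,\tau_j\le t}e^{-(t-\tau_j)}Ae_j\ \ge\ 0 .
\]
Hence $u(t)$ increases to $u(\infty)=yx+A\one_{D(y)}$, where $D(y)=\{j:\tau_j<\infty\}$. Since $u(\infty)$ has finitely many possible values, almost surely $F(u(\infty))=\one_{D(y)}$. Thus (\ref{flow}) holds also at $t=\infty$, with $u'(\infty)=0$. By induction over the times $\tau_j$, the set $D(y)$ is the smallest set $U$ such that $\xi_j>(yx+A\one_U)_j$ for all $j\notin U$.

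To connect this with the graph, take further independent standard exponentials $\xi_j'$ and call $j$ a $y$-seed if $\xi_j'\le yx_j$. Then $(D(y))_{y>0}$ has the same finite dimensional distributions as the union of the components of $\cG_n$ which contain a $y$-seed. Indeed, for $0=y_0<y_1<y_2<\cdots$ both families can be built generation by generation. In each step, given the past, every remaining vertex $j$ joins independently with probability $1-e^{-z_j}$. Here $z=A\one_U$ if the last generation $U$ is not empty, and $z=(y_{k+1}-y_k)x$ when we pass to the next value of $y$. We use the notation $D(y)$ for both constructions.

For ${\bf z}\in l^2_\downarrow$, independent of $\xi'$ if random, put
\[
Y_{\bf z}(y)=\sum_kz_k\one\{\xi_k'\le yz_k\},\qquad y\ge0 .
\]
Then $x(D(\cdot))$ has the finite dimensional distributions of $Y_{{\bf X}_n}$. The ordered jumps of $Y_{\bf z}$ are ${\bf z}$, so the law of $Y_{\bf z}$ determines the law of ${\bf z}$. Also, for deterministic arguments,
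\begin{equation}\label{cont}
\E|Y_{\bf z}(y)-Y_{{\bf z}'}(y')|\le y\|{\bf z}\|_2\|{\bf z}-{\bf z}'\|_2+\|{\bf z}'\|_2\|y{\bf z}-y'{\bf z}'\|_2 .
\end{equation}

We measure the progress of the exploration by $s(t)=\ip x{u(t)}$. Its final value is
\[
\sigma(y):=s(\infty)=\eps y+\lambda\,x(D(y)).
\]
The role of the breadth-first walk is played by
\begin{equation}\label{H}
H(z)=\lambda\ip c{F(z)}-\ip cz=a_n\ip xz+\lambda\ip c{M(z)}-\lambda\ip c{N(z)} .
\end{equation}
By (\ref{flow}),
\begin{equation}\label{pos}
y+H(u(t))=\ip c{u'(t)}\ge0,\qquad y+H(u(\infty))=0 .
\end{equation}

Now make the same construction, with the same thresholds, for the rank 1 matrix $\lambda vv^T$ in place of $A$. (Its diagonal affects neither the graph nor the explored set.) The solution stays on the ray $\{sc:s\ge0\}$ and satisfies $s'=\eps(y+H(sc))$. Its final value is therefore
\[
\sigma^0(y)=\min\{s\ge0:\ y+H(sc)\le0\}.
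\]
We use the following result \cite[Proposition 7]{AL}. Let $x_1\ge x_2\ge\cdots$ be finitely many weights such that $\Sigma=\sum x_j^2\to0$, $x_j/\Sigma\to\theta_j$ and $\sum x_j^3/\Sigma^3\to\beta+\sum\theta_j^3$, where $\beta>0$ or $\theta\notin l^2$. Then the ordered masses in the graph with edge probabilities $1-\exp\{-(\Sigma^{-1}+a_n)x_ix_j\}$ converge in distribution in $l^2_\downarrow$ to $\gamma=\gamma(\beta,a,\theta)$. (It is stated there for $a_n=a$. For $a_n\to a$ one starts from $a-1$ and uses the Feller property \cite[Proposition 5]{A}.) For our weights $\Sigma=\eps$ and $\lambda v_iv_j=(\eps^{-1}+a_n)x_ix_j$. So (\ref{prof}) and (\ref{cont}) give
\begin{equation}\label{r1}
\sigma^0(\cdot)\to Y_\gamma(\cdot)\quad\mbox{in finite dimensional distributions.}
\end{equation}
The main step towards Theorem \ref{T1} is that the two explorations stop at nearly the same point.

\begin{theo}\label{T3}
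Assume (\ref{gap}), (\ref{prof}) and $\eta_n\to0$. For all $0<\delta<y$,
\[
\PP\{\sigma^0(y-\delta)\le\sigma(y)\le\sigma^0(y+\delta)+\delta\}\to1 .
\]
\end{theo}

The thresholds are Sellke's construction of an epidemic \cite{S}. The description of a nearly critical final size as a first passage time is due to Martin-L\"of \cite{M}. The process $H(sc)$ is a rescaling of Limic's simultaneous breadth-first walk \cite{L}, and a related encoding for finitely many blocks appears in \cite{CKL}. Weighting an exploration by the Perron vector is also a known device; see \cite{CMW} and the references there. The new ingredient is Lemma \ref{L1}, which shows that the solution of (\ref{flow}) stays close to the ray, with bounds that do not depend on the dimension.

\section{Proof of Theorem \ref{T3}.}

\subsection{Comparison with the rank 1 graph.}

Throughout this section $\eta_n\to0$. Fix $y,S>0$. We take $n$ large, and $C$ denotes constants which depend only on $g,a,y,S$.

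By a {\it search} we mean a bounded, continuous, nondecreasing path $z(t)$ with $z(0)=0$ whose course, until it next meets a threshold, is determined by the thresholds it has already met. Examples are $u(t)$ and any bounded part of the ray. The lack of memory of the exponential law has two standard consequences, in the filtration generated by $F(z(t))$. First, at a stopping time the residuals $\xi_j-z_j$ of the thresholds not yet met are conditionally independent standard exponentials. Second, the counting processes $F_j(z(t))$ have no common jumps and have compensators $z_j(t)\wedge\xi_j$. So the $M_j(z(t))$ are bounded orthogonal martingales with predictable brackets $z_j(t)\wedge\xi_j$. Stopping times may be infinite.

Define
\[
T=\inf\{t:s(t)=S\}\in(0,\infty],\qquad d_j=\sup_{t\le T}|u_j(t)-s(t)c_j| .
\]

\begin{lem}\label{L1}
As $n\to\infty$,
\begin{gather}
\ip{c^2}{d}\toP0,\label{La}\\
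\sup_{t\le T}|\ip c{N(u(t))-N(s(t)c)}|\toP0,\label{Lb}\\
\|\E N(u(T))\|_2\le C.\label{Lc}
\end{gather}
\end{lem}

The lemma is proved in Section \ref{SL}. We first deduce the theorem from it.

\medskip\noindent
{\bf Proof of Theorem \ref{T3}.}
Choose $h\in(0,\delta)$ with $S/h$ an integer. For $0\le k\le S/h$ put $s_k=kh$ and $T_k=\inf\{t:s(t)=s_k\}$. We claim that
\begin{equation}\label{grid}
\one\{T_k<\infty\}\,\ip c{M(u(T_k))-M(s_kc)}\toP0 .
\end{equation}
On $\{T_k<\infty\}$ there are two searches leading to $u(T_k)\vee s_kc$. The first follows $u$ until $T_k$ and then moves along a straight line. The second follows the ray to $s_kc$ and then follows $s_kc\vee u(t\wedge T_k)$. On the second leg of either search, the bracket of $\ip cM$ increases by at most $\ip{c^2}d$. By (\ref{La}) and Lenglart's inequality, both increments of $\ip cM$ tend to zero in probability. This proves (\ref{grid}). By (\ref{H}) and (\ref{Lb}), it follows that
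\begin{equation}\label{gridH}
\one\{T_k<\infty\}\,\big(H(u(T_k))-H(s_kc)\big)\toP0 .
\end{equation}
Call an event {\it negligible} if its probability tends to zero when $n\to\infty$ and then $h\to0$.

{\it Upper bound.} The variable $\varsigma=\sigma^0(y+\delta)$ is a stopping time for the ray, and $H(\varsigma c)\le-y-\delta$. Over $[\varsigma,\varsigma+h]$ the bracket of $\ip c{M(sc)}$ increases by at most $h$, and $N(sc)$ is nondecreasing. By (\ref{H}) and Doob's inequality, outside a negligible event $H(sc)\le-y-\delta/2$ on this whole interval. Suppose that $\varsigma\le S$, and let $s_k$ be the first grid point with $s_k\ge\varsigma$. If $T_k<\infty$, then (\ref{gridH}) gives $y+H(u(T_k))\le-\delta/2+o_P(1)$, whereas this quantity is nonnegative by (\ref{pos}). Thus, outside a negligible event,
\begin{equation}\label{up}
\varsigma\le S\quad\mbox{implies}\quad T=\infty\ \mbox{ and }\ \sigma(y)\le\varsigma+h .
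\end{equation}

{\it Lower bound.} Let $\cM(t)=\ip c{M(u(t))}$. Between $T_k$ and $T_{k+1}$ its bracket increases by at most $h+2\ip{c^2}d$, which is at most $2h$ with probability tending to one. Since $e^{-r}-1+r\le r^2/2$ for $r\ge0$, the process $\exp\{-r\cM-r^2\langle\cM\rangle/2\}$ is a supermartingale for each $r\ge0$. Hence the probability that, for some $k<S/h$, the process $\cM$ falls below $\cM(T_k)-\delta/4$ during $[T_k,T_{k+1}]$ is at most
\[
(S/h)\,e^{-\delta^2/(64h)}+o(1).
\]
So this event is negligible. Suppose it does not occur and $T=\infty$. Let $k$ be the last index with $T_k<\infty$, so that $s_k\le\sigma(y)\le s_k+h\le S$. By (\ref{H}), (\ref{pos}), (\ref{Lb}) and (\ref{grid}),
\[
-y=H(u(\infty))\ge H(s_kc)-|a_n|h-\lambda\delta/4-\lambda h\ip{c^2}{F(Sc)}-o_P(1).
\]
Since $\E\ip{c^2}{F(Sc)}\le S$, we get $y-\delta+H(s_kc)\le0$ outside a negligible event. Then $\sigma^0(y-\delta)\le s_k\le\sigma(y)$.

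Together with (\ref{up}), this shows that both inequalities of the theorem hold on $\{\varsigma\le S\}$ outside a negligible event. By (\ref{r1}) the variables $\varsigma$ are tight, and $S$ was arbitrary. \hfill$\Box$

\subsection{Proof of Lemma \ref{L1}.}\label{SL}

In this subsection $u,F,M,N$ without arguments denote $u(T)$, $F(u(T))$, $M(u(T))$, $N(u(T))$. Put
\[
p=\E F,\qquad b=S+1,\qquad L=\eps^{-1/2}.
\]
Then $\E M=0$, $\E MM^T=\diag(p)$ and $p\le\E u$. We write $\|\cdot\|$ and $\HS{\cdot}$ for the operator norm and the Hilbert--Schmidt norm.

The matrices $P_r=e^{-r(I-A)}$ have nonnegative entries, and $\|P_r\Pi\|\le e^{-gr}$ by (\ref{gap}). We split off the Perron direction:
\[
P_rA=K_r+\omega_r\,cc^T,\qquad K_r=P_rA\Pi,\qquad \omega_r=\lambda\eps e^{r(\lambda-1)} .
\]
Integrating over $0\le r\le L$ gives
\[
G:=\int_0^LP_rA\,dr=K+\omega\,cc^T,\qquad \|K\|\le C,\qquad 0\le\omega\le2\sqrt\eps .
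\]
All these matrices are symmetric, and $G$ has nonnegative entries. We have
\begin{equation}\label{Kr}
\|K_re_j\|_2\le Ce^{-gr}\sqrt{\ell_j},\qquad |(K_r)_{jj}|\le C(1+r)e^{-gr}\ell_j .
\end{equation}
The first bound holds because $\|Ae_j\|_2^2=\lambda^2\ell_j$. For the second, write
\[
K_r=e^{-r}A\Pi+\int_0^re^{-(r-t)}AP_t\Pi A\,dt,
\]
and note that $A_{jj}=0$ gives $|(A\Pi)_{jj}|=\lambda v_j^2=\lambda\ip{Qe_j}v^2\le\lambda\ell_j$.

For a bounded random vector $Z$ put $[Z]=\HS{\E ZZ^T}^{1/2}$. This is the Schatten 4-norm of the map $f\mapsto\ip Zf$ from $\mathbb R^n$ to $L^2(\PP)$. It therefore satisfies the triangle inequality, and
\[
[BZ]\le\|B\|\,[Z],\qquad \HS{\E Z_1Z_2^T}\le[Z_1][Z_2],\qquad \|\E Z\|_2\le[Z]
\]
for any deterministic matrix $B$. Moreover, $0\le Z_1\le Z_2$ implies $[Z_1]\le[Z_2]$, and $[Z]=\|Z\|_2$ if $Z$ is deterministic.

\begin{prop}\label{P1}
There are a deterministic vector $\rho\ge c\vee p$ and a deterministic nonnegative matrix $\Gamma$ such that
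\begin{gather}
\bar\eta:=\sum_j\rho_j^2\ell_j\to0,\qquad \ip{c^2}\rho\le C,\qquad\HS\Gamma\le C,\label{P1a}\\
\E F_iF_j\le2b^2c_ic_j+\Gamma_{ij}\qquad(i\ne j).\label{P1b}
\end{gather}
Furthermore, $[u]+[F]\le C\eps^{-1/2}$, $\ \sum_jc_j\E u_j^2\le C$, and (\ref{Lc}) holds.
\end{prop}

\noindent{\bf Proof.}
Since $u'(T)\ge0$ and $F\le u+M$, equation (\ref{flow}) gives $(I-A)u\le yx+AM$. Apply the nonnegative matrix $\int_0^LP_r\,dr$ to both sides to obtain
\[
u\le P_Lu+2y\sqrt\eps\,c+GM .
\]
Here $P_Lu=e^{L(\lambda-1)}s(T)c+P_L\Pi u$ and $L(\lambda-1)\to0$. Hence
\begin{equation}\label{ubar}
0\le u\le\bar u:=bc+GM+\Delta,\qquad \Delta:=P_L\Pi u .
\end{equation}
For a vector $z\ge0$, expanding $G=K+\omega cc^T$ and using $\omega\|c\|_2\le2$ gives
\begin{equation}\label{GG}
\begin{split}
\HS{G\diag(z)}+\HS{G\diag(z)G}
&\le C\big(\HS{K\diag(z)}+\|cz\|_2+\ip{c^2}z\big)\\
&\le C\|z\|_2 .
\end{split}
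\end{equation}
In particular, $[GM]^2\le C\|p\|_2\le C[u]$. So (\ref{ubar}) yields
\[
[u]\le b\eps^{-1/2}+C[u]^{1/2}+e^{-gL}[u],
\]
whence $[u]\le C\eps^{-1/2}$. As $[M]^2=\|p\|_2\le[u]$, also $[F]\le[M]+[u]\le C\eps^{-1/2}$. Moreover, $[\Delta]\le e^{-gL}[u]$ tends to zero faster than any power of $\eps$.

Take $\rho=bc+|\E\Delta|$. Then $\rho\ge c\vee p$ by (\ref{ubar}). Since $\ell_j\le1$, we have $\bar\eta\le2b^2\eta_n+2[\Delta]^2\to0$. Also $\|c\rho\|_2+\ip{c^2}\rho\le C$, and $\HS{K\diag(\rho)}\le C\sqrt{\bar\eta}$ by (\ref{Kr}). So the left side of (\ref{GG}) is at most $C$ whenever $0\le z\le\rho$.

Since $0\le F\le M+\bar u$, we have entrywise
\[
\E Fu^T\le\E(M+\bar u)\bar u^T=b^2cc^T+\Gamma' .
\]
The matrix $\Gamma'$ is the sum of $(I+G)\diag(p)G$ and of terms containing $\Delta$. The latter have Hilbert--Schmidt norm at most $C\eps^{-1/2}[\Delta]$. Thus $\HS{\Gamma'}\le C$. Put $\Gamma_{ij}=|\Gamma'_{ij}|+|\Gamma'_{ji}|$. Expanding the product $M_iM_j$ shows that $F_iF_j\le M_iM_j+F_iu_j+u_iF_j$, and taking expectations gives (\ref{P1b}). Next, $\E N_j\le\E F_ju_j\le b^2c_j^2+\Gamma_{jj}$, which gives (\ref{Lc}).

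Finally, every symmetric matrix $B$ satisfies
\begin{equation}\label{sym}
\sum_{i,j}\rho_i\rho_jB_{ij}^2\le\HS{B\diag(\rho)}^2 .
\end{equation}
So (\ref{ubar}) gives $\sum_jc_j\E u_j^2\le3\big(b^2+\HS{G\diag(\rho)}^2+\|c\|_2[\Delta]^2\big)\le C$. \hfill$\Box$

\medskip
Next we bound the fluctuations of $u_j(t)$ around the ray. The bound must hold also on the rare event that $j$ itself is explored. Define $\chi=F(bc)$ and
\[
Z_{j,r}(t)=\big(K_rM(u(t))\big)_j,\qquad Z^*_{j,r}=\sup_{t\le T}|Z_{j,r}(t)|,
\]
\[
V_j=\int_0^LZ^*_{j,r}\,dr+\sum_i|(P_L\Pi)_{ji}|\,u_i .
\]

\begin{prop}\label{P2}
$\E\sum_jc_j(c_j+F_j+\chi_j)V_j\to0$.
\end{prop}

\noindent{\bf Proof.}
The history up to $T$ determines $V$. Given this history, the mean of $\chi_j$ is at most $F_j+bc_j$. So we may omit $\chi_j$. The second term of $V_j$ then contributes at most
\[
\HS{\diag(c)P_L\Pi}\,[c+F]\,[u]\le C\eps^{-3/2}e^{-gL}\to0 .
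\]
For the first term, fix $r$ and drop it from the notation. Write $k_{ji}=(K_r)_{ji}$ and $\varkappa=\HS{K_r\diag(\rho)}$. By (\ref{Kr}), $\varkappa\le Ce^{-gr}\sqrt{\bar\eta}$. Doob's inequality and (\ref{sym}) give
\[
\sum_jc_j\E(Z_j^*)^2\le4\sum_{i,j}c_jk_{ji}^2p_i\le4\varkappa^2 .
\]
By the Cauchy--Schwarz inequality and Proposition \ref{P1}, it follows that
\begin{equation}\label{Z1}
\sum_jc_j\,\E(c_j+u_j)Z_j^*\le C\varkappa .
\end{equation}
It remains to bound $\sum_jc_j\E F_jZ_j^*$. On the event $\{F_j=1\}$,
\begin{equation}\label{three}
Z_j^*\le\sup_{t<\tau_j}|Z_j(t)|+|k_{jj}|+\sup_{\tau_j\le t\le T}|Z_j(t)-Z_j(\tau_j)| .
\end{equation}
For the first term, the compensation formula gives
\[
\E F_j\sup_{t<\tau_j}|Z_j(t)|=\E\int_0^T\sup_{t'<t}|Z_j(t')|\,d\big(u_j(t)\wedge\xi_j\big)\le\E u_jZ_j^*,
\]
so it is covered by (\ref{Z1}). By (\ref{Kr}), the second term contributes
\[
\sum_jc_jp_j|k_{jj}|\le C(1+r)e^{-gr}\bar\eta .
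\]

For the third term, note that $M_j(u(t))$ is constant after $\tau_j$. For $i\ne j$ consider the martingales $M_i(u(t\wedge T))-M_i(u(t\wedge T\wedge\tau_j))$, which vanish on $\{F_j=0\}$. They are orthogonal. The $i$th has expected bracket at most $\E F_iF_j$ and expected total variation at most $2\E F_iF_j$. We split the indices $i\ne j$ in two classes. If $\Gamma_{ij}\le c_ic_j$, then $\E F_iF_j\le Cc_ic_j$ by (\ref{P1b}); to the sum over these $i$ we apply the Cauchy--Schwarz and Doob inequalities. For the other $i$ we have $\E F_iF_j\le C\Gamma_{ij}$, and we use the total variation. So the third term in (\ref{three}) contributes at most
\[
C\sum_jc_j\sqrt{p_j}\Big(\sum_ik_{ji}^2c_ic_j\Big)^{1/2}+C\sum_{i,j}c_j|k_{ji}|\Gamma_{ij}
\le C\ip{c^2}p^{1/2}\varkappa+C\varkappa\HS\Gamma\le C\varkappa .
\]
Integrating all these bounds over $r$ gives $C(\sqrt{\bar\eta}+\bar\eta)\to0$. \hfill$\Box$

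\medskip
A part of $N$ will be controlled only in a weighted $l^1$ norm. To handle it we use a deterministic energy estimate, of a kind familiar from potential theory.

\begin{prop}\label{P3}
For every vector $z\ge0$,
\[
\|Sc\wedge Gz\|_2^2\le C\big(\ip cz+\ip cz^2\big).
\]
\end{prop}

\noindent{\bf Proof.}
Let $\lambda'=\lambda+1/L$ and
\[
\phi=(\lambda'I-A)^{-1}Az=\int_0^\infty e^{-r(\lambda'-1)}P_rAz\,dr .
\]
Since $L(\lambda'-1)\to1$, we have $Gz\le3\phi$. So it suffices to bound $f=c\wedge\phi$. From $Ac\le\lambda'c$ and $A\phi\le\lambda'\phi$ we get $(\lambda'I-A)f\ge0$. Therefore
\[
g\|\Pi f\|_2^2\le\ip f{(\lambda'I-A)f}\le\ip\phi{(\lambda'I-A)f}=\ip{Az}f\le\lambda\ip cz .
\]
Also $0\le\ip vf\le\ip v\phi=\lambda L\ip vz=\lambda\ip cz$. \hfill$\Box$

\medskip
We can now prove (\ref{La}) and (\ref{Lb}). Applying $\Pi$ to (\ref{flow}) gives
\[
(\Pi u)'(t)=-(I-A)\Pi u(t)+A\Pi\big(M(u(t))-N(u(t))\big).
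\]
With the convention $u(t)=0$ for $t<0$, variation of constants yields
\[
u(t)-s(t)c=P_L\Pi u(t-L)+\int_0^LK_r\big(M(u(t-r))-N(u(t-r))\big)\,dr .
\]
Recall that $K_r=P_rA-\omega_rcc^T$ is a difference of nonnegative matrices, and that $u(t)$ and $N(u(t))$ are nonnegative and nondecreasing. So for all $t\le T$,
\begin{equation}\label{two}
-V-GN\le u(t)-s(t)c\le V+\zeta c,\qquad \zeta:=\omega\ip cN .
\end{equation}
Taking expectations in (\ref{pos}) at time $T$ gives $\lambda\E\ip cN\le y+|a_n|S$. Hence $\zeta\toP0$, and we may work on the event $\{\zeta\le1\}$. There $u\le bc+V$, and consequently $N\le bc\chi+FV$. We insert this in (\ref{two}) and also use $u(t)-s(t)c\ge-Sc$, to get
\begin{equation}\label{dbound}
d\le V+\zeta c+b\,G(c\chi)+\big(Sc\wedge G(FV)\big).
\end{equation}

Let $\pi=c(c+\chi)$. Since $\E\chi_j\le bc_j$, both $\E\ip\pi c$ and $\E\|\pi\|_2^2$ are at most $C$. We claim that
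\begin{equation}\label{pid}
\ip\pi d\toP0 .
\end{equation}
The first term of (\ref{dbound}) is covered by Proposition \ref{P2}, and the second by $\zeta\toP0$. Proposition \ref{P2} also gives $\ip c{FV}\toP0$. So by Proposition \ref{P3} the $l^2$ norm of the fourth term tends to zero in probability, which suffices. For the third term, the independence of the $\chi_j$ gives
\[
\E\ip\pi{G(c\chi)}\le C\ip{c^2}{Gc^2}+C\sum_jc_j^3G_{jj}
\le C\big(\omega+\|Kc^2\|_2+\HS{K\diag(c)}\big).
\]
Here $\omega\to0$ and $\HS{K\diag(c)}\le C\sqrt{\eta_n}$. For any $\delta>0$, splitting the coordinates according to whether $c_j>\delta$ gives
\[
\|Kc^2\|_2\le\HS{K\diag(c)}\,\|c\one_{\{c>\delta\}}\|_2+\|K\|\,\|c^2\one_{\{c\le\delta\}}\|_2
\le C\big(\sqrt{\eta_n/\delta}+\sqrt\delta\big).
\]
So $\|Kc^2\|_2\to0$. This proves (\ref{pid}), and in particular (\ref{La}).

Finally, consider separately the cases $u_j(t)\le s(t)c_j$ and $u_j(t)>s(t)c_j$. By (\ref{two}), for $t\le T$,
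\[
|N_j(u(t))-N_j(s(t)c)|\le\chi_jd_j+F_j(V_j+\zeta c_j).
\]
Multiply by $c_j$ and sum over $j$. Then (\ref{Lb}) follows from (\ref{pid}), Proposition \ref{P2} and $\E\ip{c^2}F\le C$. Lemma \ref{L1} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{T1}.}

\subsection{Sufficiency.}

Assume $\eta_n\to0$. By (\ref{cont}) the process $Y_\gamma$ is continuous in probability. Hence Theorem \ref{T3} and (\ref{r1}) give $\sigma(y)-\sigma^0(y)\toP0$ for each $y>0$, and so
\begin{equation}\label{fdd}
x(D(\cdot))\to Y_\gamma(\cdot)\quad\mbox{in finite dimensional distributions.}
\end{equation}
To treat masses and sizes together, let $w\ge0$ be any deterministic vectors with
\begin{equation}\label{w}
\ip cw=1,\qquad\|w\|_2\to0 .
\end{equation}
The vector $x$ satisfies (\ref{w}). So does the constant vector $w_i=1/m_n$ when $m_n/\sqrt n\to\infty$.

\begin{prop}\label{P4}
For each $y>0$ we have $w(D(y))-x(D(y))\toP0$.
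\end{prop}

\noindent{\bf Proof.}
The vector $w-x$ is orthogonal to $v$. By (\ref{gap}) there is $f\perp v$ with $(I-A)f=w-x$ and $\|f\|_2\le\|w-x\|_2/g\to0$. Fix $S$ and use the notation of Section \ref{SL}. On $\{T=\infty\}$ we have $u=yx+AF$, so $(I-A)F=yx+M-N$. On this event, therefore,
\[
w(D(y))-x(D(y))=\ip f{M-N}.
\]
By orthogonality of the $M_j$ and by (\ref{Lc}),
\[
\E|\ip f{M-N}|\le\|f\|_2\,(1+\|\E N\|_2)\to0 .
\]
Finally, $\PP\{T<\infty\}\le\PP\{\sigma(y)\ge S\}$, which is small for large $S$ by (\ref{fdd}). \hfill$\Box$

\medskip
In the construction with seeds, let $R_w(y)$ be the sum of $w(\cC)^2$ over the components $\cC$ outside $D(y)$.

\begin{prop}\label{P5}
For every $\delta>0$, $\ \lim_{y\to\infty}\limsup_{n\to\infty}\PP\{R_w(y)>\delta\}=0$.
\end{prop}

\noindent{\bf Proof.}
Let $\Theta=\sum_{j\in D(y)}c_j^2$. We first show, using the thresholds, that $\Theta\to\infty$ in probability when $n\to\infty$ and then $y\to\infty$.

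Fix $S$. By (\ref{H}), $\E\sup_{s\le S}|H(sc)|\le|a_n|S+2\lambda\sqrt S+\lambda S^2$. So in this double limit $\sigma^0(y-1)>S$ with probability tending to one. By Theorem \ref{T3} the same is true of the event $\{T<\infty\}$. On that event
\[
\Theta\ge\ip{c^2}{F(Sc)}-\sum_jc_j^2\one\{u_j(T)<\xi_j\le Sc_j\}.
\]
Given the history up to $T$, the last sum has mean at most $\ip{c^2}d$, so it is $o_P(1)$. The variance of $\ip{c^2}{F(Sc)}$ is at most its mean, and the mean is
\[
S-\sum_jc_j^2\big(e^{-Sc_j}-1+Sc_j\big)\ \to\ \beta S+\sum_j\theta_j^2(1-e^{-S\theta_j}).
\]
Here we used dominated convergence: $c_j\le j^{-1/3}$, so the $j$th term is at most $S^2j^{-4/3}$. By (\ref{prof}) the limit tends to infinity with $S$. This proves the assertion about $\Theta$.

Now pass to the construction with seeds and condition on $D=D(y)$. The edges outside $D$ keep their original law. Let $\tilde A$ and $\tilde w$ be the restrictions of $A$ and $w$ to the complement of $D$. If a vector $f$ vanishes on $D$, then $\Pi f=-\ip xf\,c$ on $D$, so $\ip xf^2\,\Theta\le\|\Pi f\|_2^2$. Hence, when $g\Theta>2|a_n|$,
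\begin{gather*}
\ip f{(I-A)f}\ge-a_n\ip xf^2+g\|\Pi f\|_2^2\ge\tfrac g2\|\Pi f\|_2^2,\\
|\ip wf|=|\ip xf+\ip w{\Pi f}|\le(\Theta^{-1/2}+\|w\|_2)\|\Pi f\|_2 .
\end{gather*}
In particular $I-\tilde A$ is positive definite, so the nonnegative matrix $\tilde A$ has spectral radius less than one. Bounding connection probabilities by sums over paths, we obtain
\[
\E\{R_w(y)\mid D\}\le\ip{\tilde w}{(I-\tilde A)^{-1}\tilde w}
=\sup_f\frac{\ip wf^2}{\ip f{(I-A)f}}\le\frac2g\big(\Theta^{-1/2}+\|w\|_2\big)^2,
\]
where the supremum is over $f\ne0$ vanishing on $D$. The proposition follows. \hfill$\Box$

\medskip
Let $\Sigma_w(h)$ be the sum of $w(\cC)^2$ over the components with $x(\cC)<h$, and take $y=1/(4h)$. Given the graph, each such component lies in $D(y)$ with probability at most $1/4$. By Markov's inequality, $R_w(y)\ge\Sigma_w(h)/2$ with conditional probability at least $1/2$. So Proposition \ref{P5} yields
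\begin{equation}\label{small}
\lim_{h\to0}\limsup_{n\to\infty}\PP\{\Sigma_w(h)>\delta\}=0\qquad(\delta>0).
\end{equation}
Also $\|{\bf X}_n\|_2^2\le x(D(y))^2+R_x(y)$ for every $y$, so $\|{\bf X}_n\|_2$ is tight. Together with (\ref{small}) for $w=x$, this shows that ${\bf X}_n$ is tight in $l^2_\downarrow$. If ${\bf X}$ is a subsequential limit, then $Y_{\bf X}$ and $Y_\gamma$ have the same law by (\ref{cont}) and (\ref{fdd}). Hence ${\bf X}$ has the law of $\gamma$, which proves (\ref{main}).

To prove (\ref{sizes}) we show that
\begin{equation}\label{wx}
\sum_\cC\big(w(\cC)-x(\cC)\big)^2\toP0 .
\end{equation}
Fix $h\in(0,1)$. Among the components with $h\le x(\cC)\le1/h$, if there are any, let $\cC^*$ maximize $|w(\cC)-x(\cC)|$. Condition on the graph and on the seeds outside $\cC^*$. Then $w(D(1))-x(D(1))$ takes two values which differ by $|w(\cC^*)-x(\cC^*)|$, each with probability at least $\min\{1-e^{-h},e^{-1/h}\}$. By Proposition \ref{P4} this difference tends to zero in probability. The number of components with $x(\cC)\ge h$ is tight, and so is the largest mass. Hence (\ref{wx}) follows from (\ref{small}), applied to $w$ and to $x$.

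Decreasing rearrangement does not increase $l^2$ distances. So (\ref{main}) and (\ref{wx}) with $w_i=1/m_n$ give (\ref{sizes}). \hfill$\Box$

\subsection{Necessity.}

Here we assume only (\ref{gap}) and (\ref{prof}), and we take $a_n=a\le-1$. We compare an upper bound on $\E\|{\bf X}_n\|_2^2$ with a lower bound for the proposed limit.

\begin{prop}\label{P6}
Let the edges be independent, with any probabilities satisfying $q_{ij}/2\le p_{ij}\le A_{ij}$. Then
\[
\E\|{\bf X}_n\|_2^2\le\frac1{|a|+g\eta_n/2}.
\]
\end{prop}

\noindent{\bf Proof.}
We count non-backtracking walks; the algebra is that of the weighted Ihara--Bass formula (see \cite{WF}). Give a walk $i_0,\dots,i_k$, $k\ge0$, the weight $p_{i_0i_1}\cdots p_{i_{k-1}i_k}x_{i_k}$. Let $f_i$ be the total weight of the non-backtracking walks from $i$. It is finite because $\lambda<1$, and $\E\|{\bf X}_n\|_2^2\le\ip xf$. Let $f_{j\setminus i}$ be the part of $f_j$ coming from walks which do not begin with a step to $i$. Then
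\[
f_i=x_i+\sum_jp_{ij}f_{j\setminus i},\qquad f_j=f_{j\setminus i}+p_{ij}f_{i\setminus j}.
\]
The second relation and its counterpart for $f_i$ give $f_{j\setminus i}=(f_j-p_{ij}f_i)/(1-p_{ij}^2)$. Substitute this in the first relation, multiply by $f_i$ and sum over $i$:
\begin{align*}
\ip xf&=\|f\|_2^2-\sum_{i<j}\Big(2p_{ij}f_if_j-\frac{p_{ij}^2}{1+p_{ij}}(f_i^2+f_j^2)-\frac{p_{ij}^3}{1-p_{ij}^2}(f_i-f_j)^2\Big)\\
&\ge\ip f{(I-A)f}+\frac18\sum_i\ell_if_i^2\\
&\ge|a|\ip xf^2+g\|\Pi f\|_2^2+g\sum_i\ell_if_i^2 .
\end{align*}
Since $\ip xf\,c=f-\Pi f$ and $\ell_i\le1$, we have $\ip xf^2\eta_n\le2\sum_i\ell_if_i^2+2\|\Pi f\|_2^2$. Therefore $\ip xf\ge(|a|+g\eta_n/2)\ip xf^2$. \hfill$\Box$

\begin{prop}\label{P7}
For $a\le-1$ we have $\E\|\gamma(\beta,a,\theta)\|_2^2\ge(1-4|a|^{-3/2})/|a|$.
\end{prop}

\noindent{\bf Proof.}
Let $\varsigma=\sigma^0(1)$, and evaluate $F,M,N$ at $\varsigma c$. The equation $1+H(\varsigma c)=0$ reads
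\[
|a|\varsigma=1+\lambda\ip cM-\lambda\ip cN .
\]
By optional stopping, $\ip cM$ and $\ip{c^2}M$ have mean zero and variance at most $\E\varsigma$. Since $N\ge0$ and $\lambda<1$, we get $\E\varsigma\le1/|a|$, and then $a^2\E\varsigma^2\le1+\E\varsigma\le2$. Moreover,
\[
\ip cN\le\varsigma\ip{c^2}F\le\varsigma\big(\varsigma+\ip{c^2}M\big),
\]
so $\E\ip cN\le2a^{-2}+\sqrt2\,|a|^{-3/2}\le4|a|^{-3/2}$. Thus $|a|\E\varsigma\ge1-4|a|^{-3/2}$. The variables $\varsigma$ are bounded in $L^2$, so (\ref{r1}) gives $\E\varsigma\to\E Y_\gamma(1)\le\E\|\gamma\|_2^2$. \hfill$\Box$

\medskip
Suppose that $\eta_n\ge\eta>0$ along a subsequence. For large $n$, Proposition \ref{P6} applies to $p_{ij}=1-e^{-A_{ij}}$. If (\ref{main}) holds, then Fatou's lemma and the two propositions give
\[
\big(1-4|a|^{-3/2}\big)\Big(1+\frac{g\eta}{2|a|}\Big)\le1 .
\]
This is false for large $|a|$. So (\ref{main}) fails for all sufficiently negative $a$, and Theorem \ref{T1} is proved. \hfill$\Box$

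\medskip\noindent
{\bf Proof of Corollary \ref{C1}.}
Let $Q$ be the adjacency matrix divided by $d$. Then $\eps=n^{-1/3}$, $x_i=n^{-2/3}$, $\beta=1$ and $\eta_n=n^{1/3}/d$. If $\eta_n\to0$, the edge probability equals $1-e^{-\lambda/d}$ with $\lambda=1+(a+o(1))\eps$, and Theorem \ref{T1} applies. Otherwise use the last argument with $p_{ij}=A_{ij}$. \hfill$\Box$

\section{Proof of Theorem \ref{T2}.}

Let $B$ be the matrix with entries $\kappa(X_i,X_j)/n$ for $i\ne j$ and zero diagonal. Let $\Lambda$ be its largest eigenvalue and $v\ge0$ a corresponding unit eigenvector. We shall apply Theorem \ref{T1} to $Q=B/\Lambda$, conditionally on the types.

For a symmetric kernel in $L^2$, the spectrum of $B$ converges almost surely to that of $\cK$, in the $l^2$ distance minimized over rearrangements (Koltchinskii and Gin\'e \cite[Theorem 3.1]{KG}). Hence $\Lambda\to1$, and (\ref{gap}) holds eventually for some fixed $g>0$.

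Next, $\E\HS B^2\le\|\kappa\|_2^2$, and for every $J>0$
\[
\E\max_i\sum_jB_{ij}^2\le J^2/n+\int\kappa^2\one\{\kappa>J\}\,d(\mu\times\mu).
\]
So $\sum_i\ell_i=O_P(1)$ and $\max_i\ell_i\toP0$. Using H\"older's inequality for $\eta_n$, we obtain
\begin{equation}\label{eta}
\eta_n\le\Big(\sum_i\ell_i^3\Big)^{1/3}\toP0,\qquad\sum_{i,j}B_{ij}^3\toP0 .
\end{equation}

Put $h_n=b_n^2/n$, $\ \hat\psi_i=\psi(X_i)/\sqrt n$ and $\nu=\|\hat\psi\|_2^2$. Note that $h_n\to0$, $nh_n\to\infty$ and $\hat\psi_i/\sqrt{h_n}=\psi(X_i)/b_n$. We recall the classical limit theorems for these i.i.d.\ variables. In case (a), the Marcinkiewicz--Zygmund law for $\Psi^2\in L^{3/2}$ and the law of large numbers for $\Psi^3$ give
\begin{equation}\label{ia}
\frac{\nu-1}{h_n}\toP0,\qquad\sum_i\frac{\psi(X_i)^3}{b_n^3}\toP\E\Psi^3,\qquad\max_i\frac{\psi(X_i)}{b_n}\toP0 .
\end{equation}
In case (b), the ordered values $\psi(X_i)/b_n$ converge in distribution to $\vartheta$, jointly with
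\begin{equation}\label{ib}
\frac{\nu-1}{h_n}\tod\Xi,\qquad\sum_i\frac{\psi(X_i)^3}{b_n^3}\tod\sum_j\vartheta_j^3 ;
\end{equation}
see \cite[Chapters 6 and 7]{R}. In both cases $\nu-1=O_P(h_n)$. Also, by Markov's inequality in case (a) and by Karamata's theorem in case (b),
\begin{equation}\label{tail}
\lim_{J\to\infty}\limsup_{n\to\infty}h_n^{-1}\,\E\Psi^2\one\{\Psi>Jb_n\}=0 .
\end{equation}

\begin{prop}\label{P8}
$\Lambda=\nu+o_P(h_n)$ and $\|v-\hat\psi\|_2=o_P(\sqrt{h_n})$.
\end{prop}

\noindent{\bf Proof.}
Fix $J\ge1$. Let $\phi=\psi\one\{\psi\le Jb_n\}$, $\ \hat\phi_i=\phi(X_i)/\sqrt n$ and $\delta_n=\|\psi-\phi\|_{L^2(\mu)}^2$. Then $\PP\{\hat\phi\ne\hat\psi\}\le\delta_n/h_n$. The function $\phi/b_n$ is bounded by $J$ and tends to zero pointwise. So, by dominated convergence,
\begin{equation}\label{dom}
\E\kappa(X_1,X_2)^2\phi(X_2)^2=o(b_n^2),\qquad
\E\phi(X_1)^2\kappa(X_1,X_2)^2\phi(X_2)^2=o(b_n^4).
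\end{equation}
Computing the mean and the variance of $(B\hat\phi)_i$ given $X_i$, we find
\[
\E\|B\hat\phi-\hat\psi\|_2^2\le o(h_n)+\big\|(1-\tfrac1n)\cK\phi-\psi\big\|_{L^2(\mu)}^2\le o(h_n)+2\delta_n .
\]
Next we use Hoeffding's decomposition of a $U$-statistic. By (\ref{dom}) the degenerate part has variance $o(h_n^2)$, and so
\[
\ip{\hat\phi}{B\hat\phi}=\frac2n\sum_i(\phi\cK\phi)(X_i)-\int\phi\cK\phi\,d\mu+o_P(h_n).
\]
Here $\phi\cK\phi=\phi^2-\phi\cK(\psi-\phi)$. The subtracted function is nonnegative, and its integral is at most $\int\psi(\psi-\phi)\,d\mu=\delta_n$. Also $\int\phi^2d\mu=1-\delta_n$. Letting $J\to\infty$ and using (\ref{tail}), we conclude that
\[
\|B\hat\psi-\hat\psi\|_2^2=o_P(h_n),\qquad\ip{\hat\psi}{B\hat\psi}=2\nu-1+o_P(h_n).
\]
The first relation and the spectral gap give $\|\Pi\hat\psi\|_2^2=o_P(h_n)$. Thus $\ip v{\hat\psi}^2=\nu-o_P(h_n)=1+O_P(h_n)$. As $\ip v{\hat\psi}\ge0$, this proves the statement about $v$. The second relation now gives $\Lambda\nu=2\nu-1+o_P(h_n)$. Hence
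\[
\Lambda=\nu-(\nu-1)^2/\nu+o_P(h_n)=\nu+o_P(h_n).
\]
This completes the proof. \hfill$\Box$

\medskip
Take $A=(1+ah_n)B$, so that $\lambda=(1+ah_n)\Lambda$. Given the types, the relative entropy between the graphs with edge probabilities $1-e^{-A_{ij}}$ and $A_{ij}$ is $O(\sum A_{ij}^3)$ when $\max A_{ij}\le1/2$. By (\ref{eta}) and Pinsker's inequality, the total variation distance between them tends to zero (compare \cite{J}). So we may replace the graph (\ref{pk}) by $\cG_n$.

Let $\varrho_n=\|v\|_3/\sqrt{h_n}$. By Proposition \ref{P8}, the vector $v/\sqrt{h_n}$ differs from $(\psi(X_i)/b_n)_{i\le n}$ by $o_P(1)$ in $l^2$, and hence in $l^3$. Also $\|v\|_1/\sqrt n\toP\E\Psi$. Therefore
\[
\eps=h_n\varrho_n^2,\qquad
a_n=\frac{a+(\nu-1)/h_n+o_P(1)}{\varrho_n^2},\qquad
m_n=\frac n{b_n}\cdot\frac{\E\Psi+o_P(1)}{\varrho_n}.
\]
By (\ref{ia}) and (\ref{ib}), the variables $\varrho_n$, $a_n$ and the ordered $c_j$ converge jointly in distribution. In case (a) the limits are $\varrho=(\E\Psi^3)^{1/3}$, $a/\varrho^2$ and $\theta=0$, so $\beta=1$. In case (b) they are $\varrho=\|\vartheta\|_3$, $(a+\Xi)/\varrho^2$ and $\theta=\vartheta/\varrho$, so $\beta=0$; here $\theta\notin l^2$ almost surely because $\alpha>2$. In both cases $\eps\toP0$ and $n/m_n^2\toP0$.

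By Skorokhod's representation we may assume that all these convergences, together with (\ref{eta}) and that of $\lambda_2(Q)$, hold almost surely. Then (\ref{sizes}) applies conditionally on the matrix. Finally, the process $\varrho W^{\beta,a,\theta}(\varrho s)$ has the law of $W^{\varrho^3\beta,\varrho^2a,\varrho\theta}(s)$, so
\[
\varrho^{-1}\gamma(\beta,a,\theta)\stackrel d=\gamma(\varrho^3\beta,\varrho^2a,\varrho\theta).
\]
This gives the limits stated in (a) and (b). \hfill$\Box$

\end{document}
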